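\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A short proof for full rainbow matchings in equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a multigraph with $n$ colours and edge-multiplicity at most $m$ has a full rainbow matching whenever every colour class is a disjoint union of non-trivial cliques covering at least $2n+32m^{1/4}n^{3/4}$ vertices. This contains the theorem of Munh\'a Correia and Yepremyan on Grinblat's problem. The proof consists of one short induction, which produces a rainbow augmenting path, and the sampling trick of Munh\'a Correia, Pokrovskiy and Sudakov. The only result it quotes is the Chernoff bound.
\end{abstract}

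\section{Introduction}

Grinblat's work on algebras of sets~\cite{G} led him to a question about equivalence relations (see also~\cite{NO}). Given $n$ equivalence relations on a finite set, one wants $n$ disjoint pairs of elements, the $i$th pair being equivalent under the $i$th relation. How many elements of each relation must lie in non-trivial classes for this to be guaranteed?

Join two distinct elements by an edge of colour $i$ when the $i$th relation makes them equivalent. The resulting multigraph is \emph{clique-coloured}, meaning that each colour class is a disjoint union of cliques. A colour \emph{spans} the vertices incident to its edges, and the \emph{edge-multiplicity} is the largest number of edges joining two vertices. A matching is \emph{rainbow} if its edges have distinct colours, and \emph{full} if it uses every colour. So we ask how many vertices each colour must span to force a full rainbow matching.

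Grinblat conjectured that the answer is $3n-2$ for $n\ge4$. Clemens, Ehrenm\"uller and Pokrovskiy~\cite{CEP} proved this asymptotically, and Munh\'a Correia and Sudakov~\cite{CS} proved it for large $n$. The authors of~\cite{CEP} also asked what happens in simple graphs. There $2n-2$ vertices are too few, as Pokrovskiy observed (see~\cite{CY}): take $n-1$ disjoint stars, each having one edge of every colour. Munh\'a Correia and Yepremyan proved an asymptotically matching upper bound.

\begin{theoremA}[\cite{CY}]
For each $\delta>0$ and all sufficiently large $n$, a clique-coloured multigraph with $n$ colours and edge-multiplicity at most $\sqrt n/\log^2 n$ has a full rainbow matching if each colour spans at least $(2+\delta)n$ vertices.
\end{theoremA}

We give a short proof of the following stronger statement.

\begin{theorem}\label{thm:main}
Let $m,n$ be positive integers, and let $G$ be a clique-coloured multigraph with $n$ colours and edge-multiplicity at most $m$. If each colour spans at least $2n+32m^{1/4}n^{3/4}$ vertices, then $G$ has a full rainbow matching.
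\end{theorem}

Theorem~A follows, because $32m^{1/4}n^{3/4}\le\delta n$ whenever $m\le(\delta/32)^4n$.

\subsection{The Brualdi-Ryser-Stein conjecture and earlier methods}

In graph terms, the Brualdi-Ryser-Stein conjecture asks for a rainbow matching of size $n-1$, and of size $n$ when $n$ is odd, in every proper $n$-edge-colouring of $K_{n,n}$. Montgomery~\cite{M} obtained $n-1$ for large $n$. Two methods developed for this conjecture and its generalizations are relevant here.

The first builds the matching by a random process. Gao, Ramadurai, Wanless and Wormald~\cite{GRWW} proved Theorem~A in this way for proper colourings, and the proof in~\cite{CY} extends their differential equation analysis. General hypergraph matching theorems, such as that of Delcourt and Postle~\cite{DP}, also apply to problems of this kind, but they rest on the semi-random method themselves.

The second enlarges a matching along alternating paths, as in the work of Woolbright~\cite{W} and of Bar\'at, Gy\'arf\'as and S\'ark\"ozy~\cite{BGS}. Keevash and Yepremyan~\cite{KY} developed it for properly coloured non-bipartite multigraphs of small multiplicity. The method typically leaves some colours unused, and Munh\'a Correia, Pokrovskiy and Sudakov~\cite{CPS} showed how to recover these by reserving a random set of vertices. With this \emph{sampling trick} they proved that $2n+2m+O(n/(\log n)^{1/4})$ vertices per colour suffice in the setting of Theorem~\ref{thm:main}. Their result also implies Theorem~A, and it is the closest earlier work to ours.

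\subsection{The proof overview}

Once the sampling trick is available, the difficulty lies in finding a rainbow matching that misses few colours. Our contribution is a short induction for this step. For a matching $M$, an \emph{$M$-augmenting path} joins two distinct vertices not covered by $M$, and its edges lie alternately outside and inside $M$. Exchanging the two kinds of edges along it gives a larger matching.

\begin{theorem}\label{thm:aux}
Let $m\ge1$ and $j\ge0$ be integers and let $h>0$. Let $G$ be a clique-coloured multigraph of edge-multiplicity at most $m$, and let $M$ be a matching in $G$ with $|M|<jh$. Suppose that $C$ is a set of at least $mj(j+1)$ colours, none appearing on $M$, each of which spans at least $2|M|+4h$ vertices. Then there is an $M$-augmenting path whose edges outside $M$ have distinct colours from $C$.
\end{theorem}

The deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:aux} is the sampling trick of~\cite{CPS}. The double count in the proof of Theorem~\ref{thm:aux} has close relatives in~\cite{KY,CS}, as does the idea of switching at a vertex with several uncovered neighbours. What differs is that we \emph{delete} such vertices, which leaves a smaller instance of the same statement. The non-bipartite switching arguments of~\cite{KY,CPS} maintain a hierarchy of switchings that can avoid prescribed vertices and colours. Here no hierarchy is needed, nor any bound on the lengths of paths.

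We use two facts about clique-coloured multigraphs.
\begin{itemize}
\item[(a)] Deleting a vertex leaves a clique-coloured multigraph and lowers the number of vertices spanned by any colour by at most two. (A second vertex is lost only when the clique is a single edge.)
\item[(b)] If two edges of colour $c$ meet at a vertex, then their other ends are joined by an edge of colour $c$.
\end{itemize}
By (a), if each of $k$ colours spans at least $4k$ vertices, we can pick disjoint edges of these colours one after another. We call this the \emph{greedy algorithm}.

\section{A Probability Tool}

\begin{prop}[Chernoff bound, {\cite[Theorem 2.1]{JLR}}]
If $X$ is a binomial random variable with mean $\mu$, then $\mathbb P(X\ge2\mu)\le e^{-\mu/3}$ and $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Put $p=(m/n)^{1/4}$, so that each colour spans at least $(2+32p)n$ vertices. If $p\ge1/16$, the greedy algorithm succeeds. So assume $p<1/16$, which forces $n>2^{16}$.

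Place each vertex in a set $S$ independently with probability $p$. Consider a colour spanning $v$ vertices. Its cliques contain a matching with at least $v/3\ge2n/3$ edges. By the Chernoff bound, each of the following fails with probability at most $e^{-p^2n/12}\le e^{-\sqrt n/12}$:
\begin{itemize}
\item at most $2pv$ of the $v$ vertices lie in $S$;
\item at least $p^2n/3$ edges of the matching lie inside $S$.
\end{itemize}
Since $2ne^{-\sqrt n/12}<1$ for $n>2^{16}$, we can fix $S$ so that both hold for every colour. Then each colour spans at least $2p^2n/3$ vertices in $G[S]$. By (a), in $G-S$ it spans at least
\[
(1-4p)(2+32p)n\ \ge\ 2n+16pn
\]
vertices.

Let $M$ be a largest rainbow matching in $G-S$, and let $C$ be the set of colours it misses. We may assume $|M|<n$. Set $h=4pn$ and $j=\lceil 1/(4p)\rceil$. Then $|M|<jh$, and every colour spans at least $2|M|+4h$ vertices in $G-S$. A path as in Theorem~\ref{thm:aux} would give a larger rainbow matching in $G-S$, so
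\[
|C|<mj(j+1)\le p^4n\cdot\frac{5}{16p}\cdot\frac{6}{16p}<\frac{p^2n}{8}.
\]
Thus each colour of $C$ spans more than $4|C|$ vertices in $G[S]$. The greedy algorithm finds a matching in $G[S]$ with one edge of each colour of $C$, and its union with $M$ is a full rainbow matching.
\end{proof}

\section{Informal Treatment of Theorem~\ref{thm:aux}}

Suppose that $ux\in M$ and that $x$ has several uncovered neighbours. A path arriving at $u$ can be finished by passing through $x$, so $u$ is as good as uncovered. We therefore delete $x$. The matching loses one edge and each colour loses at most two vertices, so the surplus of $4h$ over $2|M|$ survives. Each round of the induction does this to more than $h$ edges of $M$, at the cost of a few colours. A path has only two ends, so on the way back each round extends it at most twice, and three choices for each extension are enough.

\section{Proof of Theorem~\ref{thm:aux}}

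\begin{proof}
We use induction on $j$. The case $j=0$ is vacuous, so let $j\ge1$. Call a vertex \emph{covered} if it lies on an edge of $M$, and \emph{free} otherwise. We may assume that no edge with colour in $C$ joins two free vertices, since such an edge is a path of the required kind.

Fix a set $B\subseteq C$ of $2mj$ colours. Call an edge \emph{external} if its colour is in $B$ and it joins a free vertex to a covered one. Each colour of $B$ spans at least $4h$ free vertices, so there are at least $4h|B|$ external edges. By (b) and our assumption, the external edges at any covered vertex have distinct colours, so there are at most $|B|$ of them. Call a covered vertex \emph{rich} if external edges join it to at least three different free vertices. Every other covered vertex lies on at most $2m$ external edges. If there are $r$ rich vertices, then
\[
4h|B|\ \le\ r|B|+2m\cdot2|M|\ <\ (r+2h)|B|.
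\]
Hence $r>2h$, and more than $h$ edges of $M$ contain a rich vertex. Form a set $P$ by choosing one rich vertex from each such edge.

Let $M'$ consist of the edges of $M$ disjoint from $P$. Then
\[
|M'|=|M|-|P|<(j-1)h\qquad\text{and}\qquad |C\setminus B|\ge m(j-1)j.
\]
By (a), each colour of $C\setminus B$ spans at least $2|M|+4h-2|P|=2|M'|+4h$ vertices in $G-P$. By induction, $G-P$ contains an $M'$-augmenting path $Q$ whose edges outside $M'$ have distinct colours from $C\setminus B$.

Treat the two ends of $Q$ in turn. If an end $u$ is free, do nothing. Otherwise $M$ has an edge $ux$ with $x\in P$. The vertex $x$ is not yet on the path, because $Q$ avoids $P$ and its two ends cannot have the same partner in $M$. Since $x$ is rich, it lies on three external edges with distinct free ends and distinct colours. At most one of them leads to the other end of the current path, and at most one has the colour of an external edge added earlier. Let $xz$ be one that does neither, and extend the path by $ux$ and $xz$. The free vertex $z$ is new, because every vertex of the path, except possibly its other end, is covered.

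We now have an $M$-augmenting path. Its edges outside $M$ are those coming from $Q$, with distinct colours from $C\setminus B$, and at most two external edges, with distinct colours from $B$.
\end{proof}

\section{Concluding Remarks}

The error term of Theorem~\ref{thm:main} has smaller order than that of~\cite{CPS} when $m=o(n/\log n)$, and for simple graphs it is $32n^{3/4}$. (It is remarked in~\cite{CY} that the method there can be adapted to give $n^{1-\alpha}$ for some $\alpha>0$.) When $m$ is a small constant multiple of $n$, the bound of~\cite{CPS} is better than ours, and its term $2m$ is shown there to be asymptotically tight. This suggests a common strengthening.

\medskip
\noindent\textbf{Problem 1:} Is there an $\alpha>0$ such that $2n+2m+O(n^{1-\alpha})$ vertices per colour suffice in Theorem~\ref{thm:main}, for every $m$?
\medskip

Our argument does not reach the error term $O(\log^2n)$ for simple graphs that is asked for in~\cite{CY}. Even to complete a single missing colour, the reserved set needs density at least of order $n^{-1/2}$, and this already costs each colour about $\sqrt n$ vertices.

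\end{document}
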